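\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\FL}{\mathrm{FL}}
\newcommand{\FLc}{\mathrm{FL_c}}
\newcommand{\RL}{\mathsf{RL}}
\newcommand{\RLc}{\mathsf{RL_c}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\stp}{\mathsf{stop}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\preccurlyeq}
\newcommand{\lend}{{\triangleright}}
\newcommand{\rend}{{\triangleleft}}

\title{A decidability dichotomy for structural extensions of the full Lambek calculus with contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
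\maketitle

\begin{abstract}
We determine which extensions of the full Lambek calculus with contraction by finitely many analytic structural rules are decidable. Call a rule \emph{active} if it has an instance in which all premises have the same Zimin word as antecedent, while the conclusion has a different antecedent. If one of the added rules is active, the logic has the finite embeddability property, and hence the finite model property and a decidable consequence relation. If none is, already provability is undecidable. Whether a rule is active is itself decidable. Without contraction, we show that deducibility is undecidable for every finite set of rules none of which is active, and we characterize the finite sets of monoid identities which give residuated lattices the finite embeddability property.

\medskip
{\footnotesize\noindent\textbf{Keywords:} algebraic proof theory; substructural logics; analytic structural rules; contraction; finite model property; finite embeddability property; undecidability; Zimin words.}
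\end{abstract}

\section{Introduction}

Algebraic proof theory converts axioms into structural rules, and uses a semantic construction to show that these rules preserve cut elimination. For the full Lambek calculus $\FL$, the theory of these \emph{analytic} rules was developed in \cite{CGT,GJ}. Greco, Jipsen, Liang, Palmigiano and Tzimoulis \cite{LE} extended it to the logics of normal lattice expansions (LE-logics). A principal reason for wanting a cut-free calculus is to obtain finite models and decision procedures, and here the general theory offers only sufficient conditions. In \cite{LE}, the finite model property (FMP) is proved whenever backward proof search meets finitely many structures up to interderivability. The conclusions of that paper name the finite embeddability property (FEP) as awaiting a uniform treatment, and contraction as the typical rule which makes sequents grow during the search.

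Over $\FL$, contraction is compatible with both decidability and undecidability. On the positive side, the method of Blok and van Alten \cite{BvA} derives the FEP from a well-quasi-order. It applies to all structural extensions with weakening \cite{GJ}, and to the knotted axioms $x^a\le x^b$ in the presence of exchange \cite{vA} or of certain weak forms of exchange \cite{CG}; see \cite{GGRS} for a recent comprehensive account. On the negative side, Hor\v{c}\'{\i}k \cite{Hor} used square-free words to prove that the word problem is undecidable in every variety of residuated lattices containing the one defined by $x\le x^2$ and $x^3\le x^2$. Chvalovsk\'y and Hor\v{c}\'{\i}k \cite{CH} then proved that provability is undecidable in $\FLc$, the calculus $\FL$ with contraction, and Galatos and St.\,John \cite{GS} found many undecidable structural extensions with exchange. These results treat particular families of rules. They do not tell us, given arbitrary analytic rules, on which side the resulting extension of $\FLc$ lies.

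A separate line of research concerns the \emph{Zimin words}
\[
Z_1=z_1,\qquad Z_2=z_1z_2z_1,\qquad Z_3=z_1z_2z_1z_3z_1z_2z_1,\qquad\ldots
\]
These govern the avoidability of patterns \cite{BEM,Zim}. Sapir showed that they also govern Burnside-type problems in varieties of semigroups \cite{Sap87}, and he combined pattern avoidance with machine simulation to study word problems in such varieties \cite{Sap88}. Recently, Ren, Yue and Zhou \cite{RYZ} showed that a locally finite variety of additively idempotent semirings is inherently nonfinitely based if it satisfies no nontrivial inequality $w\le Z_n$.

We show that Zimin words also mark the exact boundary of decidability over $\FLc$. Call a rule \emph{active} if some instance of it has all premises equal to $Z_n\Rightarrow q$, for one $n$, and a conclusion $w\Rightarrow q$ with $w\ne Z_n$. Call it \emph{inert} otherwise.

\begin{thm}\label{thm:main}
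Let $R$ be a finite set of analytic structural rules, and let $\V$ be the variety of residuated lattices corresponding to $\FLc+R$. The following are equivalent:
\begin{enumerate}
\item some rule of $R$ is active;
\item in every member of $\V$, every finitely generated submonoid is well-quasi-ordered;
\item $\V$ has the FEP;
\item $\FLc+R$ has the FMP;
\item deducibility in $\FLc+R$ is decidable;
\item provability in $\FLc+R$ is decidable.
\end{enumerate}
Moreover, it is decidable whether a given $R$ satisfies these conditions.
\end{thm}

So the method of well-quasi-orders accounts for every decidable case, and rules which do not yield decidability separately never yield it together. The last assertion contrasts with the situation for modal display calculi, where decidability is an undecidable property \cite{Kra}. The theorem rests on two results, each of which holds in greater generality:
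\begin{enumerate}
\item contraction and one active rule yield the FEP, whatever other analytic rules are present (Theorem \ref{thm:fep});
\item if $R$ is finite and all its rules are inert, then every axiomatic extension of $\FL$ contained in $\FLc+R$ has undecidable deducibility. If such an extension proves $x^a\le x^b$ for some $1\le a<b$, it has undecidable provability (Theorems \ref{thm:word} and \ref{thm:prov}).
\end{enumerate}
The second result contains the theorems of \cite{Hor,CH} quoted above, and its proof does not use them. We also extend the dichotomy to rules with empty succedents, and prove that a nontrivial variety of residuated lattices defined by finitely many monoid identities has the FEP exactly when these identities define a locally finite variety of monoids.

Section \ref{sec:prelim} collects the background. Section \ref{sec:inert} develops the combinatorics of inert rules and shows that activity is decidable. Sections \ref{sec:fep} and \ref{sec:undec} prove the two halves of the dichotomy. Section \ref{sec:ex} contains examples and consequences, and Section \ref{sec:concl} discusses what remains open.

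\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and state the known results which we use. For residuated lattices and their logics we refer to \cite{GJKO}.

\subsection{Analytic structural rules and their varieties}

\paragraph{Words.} The free monoid over $A$ is $A^*$, and $\eps$ is the empty word. A word $w$ is a \emph{factor} of any word $pws$. A \emph{substitution} is a homomorphism $\sigma$ of free monoids, and its \emph{support} $\supp\sigma$ is the set of letters $x$ with $\sigma(x)\neq\eps$. We write $w|_Y$ for the result of erasing from $w$ all letters outside $Y$.

\paragraph{Rules.} A \emph{residuated lattice} is an algebra $(A,\wedge,\vee,\cdot,\backslash,/,1)$ which is a lattice and a monoid, and in which $xy\le z$ iff $y\le x\backslash z$ iff $x\le z/y$. These algebras are the semantics of $\FL$. The constants $0,\bot,\top$ may be added to the language without affecting our arguments. An \emph{analytic structural rule}, or just \emph{rule}, has the form
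\[
\frac{\Gamma,v_1,\Delta\Rightarrow\Pi\qquad\cdots\qquad\Gamma,v_k,\Delta\Rightarrow\Pi}{\Gamma,u,\Delta\Rightarrow\Pi}\qquad(k\ge1),
\]
where $u=x_1\cdots x_n$ is a sequence of distinct structural variables and each $v_i$ is a word in these variables. (Rules involving empty succedents are treated in Section \ref{ssec:zero}.) We identify the rule with the inequality
\[
u\le v_1\vee\dots\vee v_k,
\]
and call the $v_i$ its \emph{premises}. Contraction is $x\le xx$. We write $\RL(R)$ for the variety of residuated lattices satisfying a set $R$ of rules, and $\RLc(R)$ for its subvariety satisfying contraction.

An inequality $u\le v_1\vee\dots\vee v_k$ in which $u$ contains all the variables, possibly with repetitions, is equivalent to a rule, its \emph{linearization}. To obtain it, replace the occurrences of each variable $x$ in $u$ by distinct copies of $x$, and take as premises all words obtained from some $v_i$ by replacing each occurrence of a variable by any of its copies. Such inequalities will be treated as rules in this way.

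\paragraph{Decision problems.} Provability and deducibility in $\FL+R$ correspond to the equational and quasi-equational theories of $\RL(R)$. The FMP says that this variety is generated by its finite members. The FEP says that every finite partial subalgebra of a member embeds into a finite member. The FEP implies the FMP. For finite $R$, the FMP implies that provability is decidable, and the FEP implies that deducibility is decidable.

\subsection{Frames of languages}

Let $\mathcal L$ be a set of languages over $A$. Consider the polarity between $A^*$ and $A^*\times\mathcal L\times A^*$ which relates $w$ to $(p,L,s)$ iff $pws\in L$, and let $\gamma$ be its closure operator on subsets of $A^*$. This is a residuated frame \cite{GJ}, and a functional frame in the sense of \cite{LE}. Its stable sets form a complete residuated lattice $\mathcal L^+$, with product $\gamma(XY)$ and join $\gamma(X\cup Y)$. The map $w\mapsto\gamma(w):=\gamma(\{w\})$ is a monoid homomorphism, and
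\begin{equation}\label{eq:order}
\gamma(w)\le\bigvee_i\gamma(w_i)\quad\text{iff}\quad
\text{for all $(p,L,s)$, if every $pw_is\in L$, then $pws\in L$.}
\end{equation}

A language $L$ is \emph{$R$-closed} if, for every rule of $R$, every substitution $\sigma$ and all words $p,s$, we have $p\sigma(u)s\in L$ whenever $p\sigma(v_i)s\in L$ for all $i$.

\begin{lem}[\cite{BvA,CGT,GJ}]\label{lem:frames}
\leavevmode
\begin{enumerate}
\item A rule holds in $\mathcal L^+$ if it holds whenever its variables take values of the form $\gamma(w)$. In particular, $\mathcal L^+\in\RL(R)$ if all languages in $\mathcal L$ are $R$-closed.
\item Let $B$ be a partial subalgebra of a residuated lattice. For $b\in B$, let $L_b$ be the set of words over $B$ whose product is below $b$. Then $b\mapsto L_b$ embeds $B$ into $\{L_b\mid b\in B\}^+$.
\end{enumerate}
\end{lem}

\subsection{Well-quasi-orders and Zimin words}

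A quasi-order is a \emph{well-quasi-order} (wqo) if every infinite sequence has terms $w_i\le w_j$ with $i<j$; equivalently, every infinite sequence has an infinite ascending subsequence. Finite unions, finite products and monotone images of wqos are wqos. A quasi-order on $A^*$ is \emph{compatible} if it is preserved by multiplication on both sides.

\begin{thm}[\cite{EHR}]\label{thm:ehr}
If $A$ is finite, every language which is upward or downward closed for a compatible wqo on $A^*$ is regular.
\end{thm}

Put $Z_0=\eps$ and $Z_{n+1}=Z_nz_{n+1}Z_n$. A \emph{Zimin factor} is a factor of some $Z_n$. In a nonempty Zimin factor the letter of highest index occurs only once, so Zimin factors contain no nonempty square. Zimin words are \emph{unavoidable}: given $n$ and a finite alphabet, every long enough word has a factor $\sigma(Z_n)$ with $\sigma(z_1)\ne\eps$. Indeed, if length $\ell$ suffices for $Z_n$, then every long enough word has two disjoint equal factors of length $\ell$, and these yield an instance of $Z_{n+1}$.

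\begin{thm}[Sapir \cite{Sap87}; see also \cite{SapBook}]\label{thm:sapir}
Suppose that a finitely based variety of semigroups satisfies $x^a=x^{a+p}$ for some $a,p\ge1$, and an identity $w=Z_n$ in which $w$ is a word different from $Z_n$. If all its groups are locally finite, then the variety is locally finite.
\end{thm}

\section{Active and inert rules}\label{sec:inert}

In this section we prove the property of inert rules on which the undecidability results depend: under suitable conditions, if the premises of an instance are paths in a graph, then so is the conclusion.

\begin{definition}
A \emph{solution in $Z_p$} of a rule $u\le v_1\vee\dots\vee v_k$ is a substitution $\sigma$, with values in $\{z_1,z_2,\ldots\}^*$, such that $\sigma(v_1),\dots,\sigma(v_k)$ are all the same factor of $Z_p$. It is a \emph{witness} if $\sigma(u)\ne\sigma(v_1)$. The rule is \emph{active} if it has a witness, and \emph{inert} otherwise. A set of variables is \emph{admissible} if it is the support of a solution.
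\end{definition}

This agrees with the description in the introduction, since the contexts $\Gamma,\Delta$ can complete a Zimin factor to a Zimin word. The empty set is always admissible. If a variable occurs in no premise, then sending it to $z_1$ and all others to $\eps$ gives a witness. Hence, for an inert rule and any substitution $\varphi$,
\begin{equation}\label{eq:letters}
\text{a letter occurs in $\varphi(u)$ iff it occurs in some $\varphi(v_i)$.}
\end{equation}

\begin{example}\label{ex:run}
Contraction is inert, because Zimin factors are square-free. Next, let $u$ and $v$ be any words with the same variables. By cancellation, a solution of the linearization of $u\le v$ gives all copies of a variable the same value. So $u\le v$ is active iff $\sigma(u)\neq\sigma(v)$ for some $\sigma$ such that $\sigma(v)$ is a Zimin factor. For instance, $xxy\le xyx$ is active, while $xyx\le xxy$ is inert.
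\end{example}

\subsection{Paths}

Graphs are directed, have finitely many vertices, and may have loops and parallel edges. When letters are the edges of a graph, paths are words. The empty word is a path from each vertex to itself.

Let $\mathsf Z$ be the graph on $\{0,1\}$ in which $z_1$ is an edge $0\to1$ and every other $z_j$ is an edge $1\to0$. Let $\partial$ be the substitution which erases $z_1$ and sends $z_{j+1}$ to $z_j$. Every Zimin factor is a path in $\mathsf Z$. A path $w$ is determined by its two ends and $\partial w$, and it is a factor of $Z_{p+1}$ iff $\partial w$ is a factor of $Z_p$. For every nonempty word $w'$ and every choice of ends there is a path $w$ with $\partial w=w'$.

The next lemma adapts the deletion of free sets of \cite{BEM,Zim} from single patterns to systems of equations.

\begin{lem}\label{lem:lift}
Let a rule have a solution $\sigma'$ in $Z_p$ with support $Y'$. Let the variables in a set $Y\supseteq Y'$ be the edges of a graph on $\{0,1\}$, such that all $v_i|_Y$ are paths from $c$ to $c'$ and every variable in $Y\setminus Y'$ is an edge $0\to1$. Then the rule has a solution $\sigma$ in $Z_{p+1}$ with support $Y$, such that for $x\in Y$ the word $\sigma(x)$ is a path in $\mathsf Z$ with the same ends as $x$. If the rule is inert, then $u|_Y$ is a path from $c$ to $c'$.
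\end{lem}

\begin{proof}
For $x\in Y'$, let $\sigma(x)$ be the path with the ends of $x$ such that $\partial\sigma(x)=\sigma'(x)$. Put $\sigma(x)=z_1$ for $x\in Y\setminus Y'$, and $\sigma(x)=\eps$ for $x\notin Y$. Each $\sigma(v_i)$ is a path from $c$ to $c'$ with $\partial\sigma(v_i)=\sigma'(v_i)$. Hence these words are equal, and are factors of $Z_{p+1}$. If the rule is inert, then $\sigma(u)=\sigma(v_1)$ is a path from $c$ to $c'$. Since a nonempty path determines its ends, so is $u|_Y$.
\end{proof}

\begin{lem}[Path lemma]\label{lem:path}
Consider an inert rule and a substitution $\chi$ such that all $\chi(v_i)$ are paths from $c$ to $c'$ in some graph. Suppose that $Y_0\subseteq\supp\chi$ is admissible, and that the letters occurring in the words $\chi(x)$ with $x\notin Y_0$ form an acyclic subgraph. Then $\supp\chi$ is admissible, and $\chi(u)$ is a path from $c$ to $c'$.
\end{lem}

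\begin{proof}
We first prove the following by induction on $D$. If the variables in $Y\supseteq Y_0$ are edges on $\{0,\dots,D\}$, all $v_i|_Y$ are paths with common ends, and every edge in $Y\setminus Y_0$ goes from a smaller to a larger vertex, then $Y$ is admissible.

If $D=0$, then $Y=Y_0$. Otherwise, let $Y'$ be $Y$ without those edges of $Y\setminus Y_0$ which go from $0$ to $1$. Apply $j\mapsto\max(j-1,0)$ to the vertices. The removed edges become loops, so the $v_i|_{Y'}$ are paths with common ends, and the edges in $Y'\setminus Y_0$ still increase. So $Y'$ is admissible by induction. Now apply instead $j\mapsto\min(j,1)$ to the original vertices. Lemma \ref{lem:lift} shows that $Y$ is admissible.

Let $Y=\supp\chi$. Each $x\in Y$ occurs in a premise, so $\chi(x)$ is a nonempty path; regard $x$ as an edge with the same ends. Number the vertices so that the edges of the acyclic subgraph increase. By the above, $Y$ is admissible. Now colour the vertices arbitrarily by $0$ and $1$, and apply Lemma \ref{lem:lift} with $Y'=Y$. Under every colouring, $u|_Y$ becomes a path from the colour of $c$ to the colour of $c'$. As colourings separate vertices, $u|_Y$ is a path from $c$ to $c'$, and hence so is $\chi(u)$.
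\end{proof}

\begin{cor}\label{cor:unique}
Consider an inert rule and a substitution $\varphi$ such that each $\varphi(v_i)$ has exactly one occurrence of a letter from a set $H$. Then so does $\varphi(u)$, and the letter is the same in all these words.
\end{cor}

\begin{proof}
Make every letter of $H$ an edge $0\to1$. Apply Lemma \ref{lem:path} to $\chi(x)=\varphi(x)|_H$ with $Y_0=\varnothing$, and use \eqref{eq:letters}.
\end{proof}

\subsection{Deciding activity}

\begin{prop}\label{prop:test}
An active rule with $n$ variables has a witness all of whose values are factors of $Z_{n+1}$. Hence activity is decidable.
\end{prop}

\begin{proof}
We may assume that every variable occurs in a premise, so it suffices to find a witness in $Z_{n+1}$. Take a witness $\sigma$ in $Z_p$ with $p$ least. Then $f=\sigma(v_1)$ is a nonempty path in $\mathsf Z$, say from $c$ to $c'$. By minimality, $\partial\sigma(u)=\partial f$. Since $\sigma(u)\ne f$, the word $\sigma(u)$ is not a path from $c$ to $c'$.

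Let $Y_j=\supp\partial^j\sigma$, so that $Y_0\supseteq\dots\supseteq Y_p=\varnothing$. Giving each $x\in Y_j$ the ends of the path $\partial^j\sigma(x)$ provides a graph as required in Lemma \ref{lem:lift} for the pair $Y_{j+1}\subseteq Y_j$. Start from the empty solution in $Z_0$, and apply that lemma only at the at most $n$ indices with $Y_{j+1}\ne Y_j$. This gives a solution in $Z_n$ with support $Y_0$. Apply the lemma once more, with $Y'=Y=Y_0$ and the ends of the paths $\sigma(x)$. We obtain a solution $\tau$ in $Z_{n+1}$ such that $\tau(v_1)$ is a path from $c$ to $c'$ and $\tau(u)$ is not.
\end{proof}

\section{Finite embeddability property}\label{sec:fep}

In this section we show that contraction and an active rule make finitely generated submonoids well-quasi-ordered. We first reduce arbitrary active rules to two cases.

\subsection{Deletion laws}

For $n\ge1$, the word $Z_n$ has $N=2^{n-1}$ occurrences of $z_1$. For $e\in\mathbb N^N$, let $Z_n^e$ be the result of replacing the $i$-th occurrence by $z_1^{e_i}$, for every $i$. A \emph{deletion law} is an inequality $Z_n^e\le Z_n$ where $e\in\{0,1\}^N$ contains both a $0$ and a $1$. For example, $xxy\le xyx$ and contraction imply the deletion law $xy\le xyx$.

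\begin{lem}\label{lem:normal}
If a variety $\V$ of residuated lattices satisfies contraction and an active rule, then either its monoid reducts are locally finite or it satisfies a deletion law.
\end{lem}

\begin{proof}
A witness shows that $\V$ satisfies $w\le Z_n$ for some word $w\ne Z_n$. Suppose that $w$ contains a letter $z$ which is not in $Z_n$. Setting the other letters to $1$ gives $z\le z^j\le1$ for some $j\ge1$, and so $z_1^2\le Z_1$. We may therefore assume that $w$ is a word over $z_1,\dots,z_n$. Choose such an inequality with $n$ least; then $n\ge1$. Setting $z_1=1$ gives $\partial w\le Z_{n-1}$, so $\partial w=Z_{n-1}$. Hence $w=Z_n^e$ for some $e\ne(1,\dots,1)$.

If all $e_i=0$, then $1\le x^N$ holds. Thus $1\le(x\wedge1)^N\le x$ for all $x$. Applying this to $x\backslash1$ gives $x\le1$, and $\V$ is trivial.

If all $e_i\ge1$, then contraction gives $Z_n\le w$, so $w=Z_n$ is an identity of $\V$. With $N'=\sum e_i>N$, we also have $x^N\le x^{N+1}\le x^{N'}\le x^N$. The semigroup variety defined by $w=Z_n$ and $x^N=x^{N+1}$ has only trivial groups, and is locally finite by Theorem \ref{thm:sapir}.

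In the remaining case, contraction lowers every positive $e_i$ to $1$, and we get a deletion law.
\end{proof}

\subsection{A well-quasi-order theorem}

Fix a deletion law $Z_n^e\le Z_n$ and a finite nonempty alphabet $A$. Let $\red$ be the least compatible quasi-order on $A^*$ such that $w\red ww$ and $\sigma(Z_n^e)\red\sigma(Z_n)$ for all $w$ and $\sigma$. If $v\red w$, we call $v$ a \emph{reduct} of $w$. By unavoidability, every long enough word has a shorter reduct. So we can fix $\ell$ such that every word has a reduct of length at most $\ell$.

A word is \emph{complete} if it contains every letter of $A$, and \emph{$m$-rich}, for $m\ge1$, if it is a product of $m$ complete words. The deletion law lets us produce any desired factor inside a rich word. Contraction will then remove what surrounds that factor.

\begin{lem}\label{lem:factor}
For every $v\in A^*$ there is $m$ such that every $m$-rich word has a reduct with factor $v$.
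\end{lem}

\begin{proof}
If $|v|\le1$, take $m=1$. We show that if the claim holds for $v$ and $v'$, with bounds $m$ and $m'$, then it holds for $vv'$. Every $(m+m')$-rich word has a reduct $pvtv's$ with $|p|,|t|,|s|\le\ell$. Regard the finitely many words of this form as a new alphabet, and apply unavoidability to it. It follows that every sufficiently rich word has a reduct with a factor $\tau(Z_n)$, where $\tau(z_1)=gvtv'h$ for some words $g,t,h$. Put
\[
\sigma(z_1)=t,\qquad\sigma(z_j)=v'h\,\tau(z_j)\,gv\quad(j\ge2).
\]
Then $\tau(Z_n)=gv\,\sigma(Z_n)\,v'h$. Its reduct $gv\,\sigma(Z_n^e)\,v'h$ has the factor $vv'$ at every position where $e_i=0$.
\end{proof}

The following lemma is an ordered version of the computation of Green and Rees for idempotent semigroups \cite{GR}.

\begin{lem}\label{lem:absorb}
Let $\alpha$ and $\beta$ be complete.
\begin{enumerate}
\item For every word $y$ there are words $y^\sharp$ and $y^\flat$ with $\alpha\red\alpha yy^\sharp$ and $\beta\red y^\flat y\beta$.
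\item Any two words in $\alpha A^*\beta$ have a common upper bound in $\alpha A^*\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Put $\eps^\sharp=\eps$. Given $y^\sharp$ and a letter $a$, write $\alpha y=pas$, which is possible as $\alpha$ is complete. Then
\[
\alpha\red pas\,y^\sharp\red pasas\,y^\sharp=\alpha\,ya\,sy^\sharp,
\]
so we can take $(ya)^\sharp=sy^\sharp$. The construction of $y^\flat$ is symmetric.

2. Let $U=\alpha v\beta$ and $U'=\alpha v'\beta$. By item 1, $U'\red U\xi$ for $\xi=(v\beta)^\sharp v'\beta$, and $U\red\eta U'$ for $\eta=\alpha v(\alpha v')^\flat$. The word $\eta U'U\xi$ lies in $\alpha A^*\beta$, and
\[
U\red\eta U'\red\eta U'U'\red\eta U'U\xi,\qquad
U'\red U\xi\red UU\xi\red\eta U'U\xi.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:middle}
Let $\alpha,\beta$ be complete and $v\in A^*$. There is $m$ such that $\alpha v\beta\red\alpha w\beta$ for every $m$-rich word $w$.
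\end{lem}

\begin{proof}
For words $p,s$ of length at most $\ell$, put $U_{p,s}=\alpha(p\alpha)^\sharp\,v\,(\beta s)^\flat\beta$. By Lemma \ref{lem:absorb}.1,
\[
\alpha v\beta\red\alpha\,p\,U_{p,s}\,s\,\beta.
\]
By Lemma \ref{lem:absorb}.2, the finitely many words $U_{p,s}$ have a common upper bound $U$. By Lemma \ref{lem:factor}, every sufficiently rich $w$ has a reduct $pUs$, and we may assume that $|p|,|s|\le\ell$. Then $\alpha v\beta\red\alpha pUs\beta\red\alpha w\beta$.
\end{proof}

\begin{prop}\label{prop:wqo}
The relation $\red$ is a wqo on $A^*$.
\end{prop}

\begin{proof}
We use induction on $|A|$, the claim being trivial for the empty alphabet. By the induction hypothesis, the set $P$ of incomplete words is wqo. Hence so are $PA$, $AP$ and every $(PA)^jP$. Repeatedly removing the shortest complete prefix shows that a word which is not $m$-rich lies in $(PA)^jP$ for some $j<m$. So for each $m$ these words form a wqo set.

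It remains to consider a sequence $w_1,w_2,\ldots$ in which, for every $m$, almost all terms are $m$-rich. We may assume that all terms are $2$-rich. Write $w_i=\alpha_iy_i\beta_i$, where $\alpha_i\in PA$ is the shortest complete prefix and $\beta_i\in AP$ is the shortest complete suffix. Pass to a subsequence along which both $(\alpha_i)$ and $(\beta_i)$ ascend. If $w_j$ is $(m+2)$-rich, then $y_j$ is $m$-rich. So for large $j$, Lemma \ref{lem:middle} gives
\[
w_1=\alpha_1y_1\beta_1\red\alpha_1y_j\beta_1\red\alpha_jy_j\beta_j=w_j.\qedhere
\]
\end{proof}

\subsection{Finite models}

The last step is the standard argument of \cite{BvA,GJ}.

\begin{lem}\label{lem:wqofep}
If all finitely generated submonoids of members of $\RL(R)$ are wqo, then $\RL(R)$ has the FEP.
\end{lem}

\begin{proof}
Let $B$ be a finite partial subalgebra of a member of $\RL(R)$. Comparing products in that algebra defines a compatible wqo on $B^*$. The languages $L_b$ of Lemma \ref{lem:frames} are downward closed, hence regular by Theorem \ref{thm:ehr}. So there are finitely many sets of the form $\{w\mid pws\in L_b\}$. The stable sets are intersections of these, and therefore $\{L_b\mid b\in B\}^+$ is finite. Each $L_b$ is $R$-closed, so by Lemma \ref{lem:frames} this algebra is in $\RL(R)$ and $B$ embeds into it.
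\end{proof}

\begin{thm}\label{thm:fep}
Let $R$ be any set of rules containing an active rule. Then all finitely generated submonoids of members of $\RLc(R)$ are wqo, and $\RLc(R)$ has the FEP.
\end{thm}

\begin{proof}
By Lemma \ref{lem:normal}, each such submonoid is finite or is a monotone image of some $(A^*,\red)$. Apply Proposition \ref{prop:wqo} and Lemma \ref{lem:wqofep}.
\end{proof}

\section{Undecidability}\label{sec:undec}

Throughout this section, $R$ is a finite set of inert rules. Since contraction is inert, we may assume that it belongs to $R$. We replace each rule by $xuy\le xv_1y\vee\dots\vee xv_ky$, with new variables $x,y$. This changes neither the variety nor the closed languages, and preserves inertness. Now $L$ is $R$-closed iff, for every rule of $R$ and every substitution $\varphi$,
\[
\varphi(v_1),\dots,\varphi(v_k)\in L\quad\text{implies}\quad\varphi(u)\in L.
\]
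In the lemmas below, $u\le v_1\vee\dots\vee v_k$ is any rule of $R$. Let $n$ bound the number of variables of these rules, and put $J=2n+1$.

We will construct a machine whose set of reachable configurations is $R$-closed. At every step it rewrites its whole tape in a code so redundant that any instance of a rule can be decoded to an instance one step earlier. This use of redundancy follows the substitutions in \cite{Sap87,SapBook}.

\subsection{Blocks}

Let $d\ge1$ and $C=\{0,1,2\}^d$. Let $\Sigma$ consist of the letters $(j,l,b)$ with $1\le j\le J$, $1\le l\le d$ and $b\in\{0,1,2\}$. Such a letter has \emph{row} $j$ and \emph{column} $l$. The \emph{block} of $c\in C$ spells out $c$ once in each row:
\[
\bl(c)=\prod_{j=1}^J\prod_{l=1}^d(j,l,c_l).
\]
Given a further alphabet $E$, disjoint from $\Sigma$ and $C$, we extend $\bl$ to a substitution on $(C\cup E)^*$ which fixes the letters of $E$.

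\begin{lem}[Decoding lemma]\label{lem:decode}
Suppose that $\varphi(v_i)=\bl(w_i)$ with $w_i\in(C\cup E)^*$ for all $i$. Then there is a substitution $\psi$ with $\psi(v_i)=w_i$ for all $i$, and with the following property: if $\supp\psi$ is admissible, then $\supp\varphi$ is admissible and $\varphi(u)=\bl(\psi(u))$.
\end{lem}

\begin{proof}
Since $J>2n$, there is a row $j_0$ such that no $\varphi(x)$ begins or ends with a letter of that row. Each $\varphi(x)$ is a factor of some $\bl(w_i)$, so its letters of row $j_0$ come in complete rows. Define $\psi(x)$ from $\varphi(x)$ by replacing each such row by the element of $C$ which it spells, keeping the letters of $E$, and erasing the rest. Then $\psi(v_i)=w_i$.

Assume that $Y_0=\supp\psi$ is admissible. For $x\notin Y_0$, the word $\varphi(x)$ has no letter of $E$ or of row $j_0$. Consider the graph on the integers modulo $Jd$ in which $(j,l,b)$ goes from $(j-1)d+l-1$ to $(j-1)d+l$, and the letters of $E$ are loops at $0$. All $\varphi(v_i)$ are paths from $0$ to $0$, and removing $E$ and row $j_0$ leaves an acyclic graph. By Lemma \ref{lem:path}, $\supp\varphi$ is admissible, and $\varphi(u)$ is a product of letters of $E$ and words of the form $\prod_j\prod_l(j,l,b_{j,l})$.

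It remains to show that in each such word $b_{j,l}$ does not depend on $j$. Fix $l$, and obtain $\chi$ from $\varphi$ by erasing the letters of $\Sigma$ outside column $l$. Then $Y_0\subseteq\supp\chi$. Take a graph with vertices $0$ and $(j,b)$ for $1\le j<J$, and read $(0,b)$ and $(J,b)$ as $0$. Let $(j,l,b)$ go from $(j-1,b)$ to $(j,b)$, and let the letters of $E$ be loops at $0$. Again all $\chi(v_i)$ are paths from $0$ to $0$, and removing $E$ and row $j_0$ leaves an acyclic graph. By Lemma \ref{lem:path}, $\chi(u)$ is a path, which gives $b_{1,l}=\dots=b_{J,l}$.

Thus $\varphi(u)=\bl(w)$ for some $w$. Reading row $j_0$ and the letters of $E$ shows that $w=\psi(u)$.
\end{proof}

\subsection{A machine with an $R$-closed run}

\paragraph{Tapes.} A two-counter machine has finitely many labels. Each non-halting label carries an instruction of one of two kinds: increment counter $i$ and jump; or decrement counter $i$ if it is positive, and jump according to whether it was. Fix a machine for which it is undecidable whether it halts from the counter values $(m,0)$ \cite{Min}. We may assume that it has a label $\ell_{\mathrm{inc}}$ which increments counter $1$.

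The tape alphabet is $\Lambda=\Sigma\cup\{\#\}$. The letter $(1,1,b)$ has \emph{mark} $b$, and all other tape letters have mark $0$. The value of counter $i\in\{1,2\}$ will be the number of occurrences of letters with mark $i$.

A \emph{state} consists of a non-halting label, a flag which is up or down, and a direction. Let $Q$ be the set of states. On reading $a\in\Lambda$ in state $q$, we emit a mark and pass to a state $\delta(q,a)$ as follows.
\begin{itemize}
\item If the flag is down, the label increments counter $i$, and $a$ has mark $0$, emit $i$ and raise the flag.
\item If the flag is down, the label decrements counter $i$, and $a$ has mark $i$, emit $0$ and raise the flag.
\item Otherwise, emit the mark of $a$ and keep the state.
\end{itemize}
As $Q$ does not depend on $d$, we can choose $d$ with $3^{d-1}\ge|Q|(3Jd+1)=|Q\times\Lambda|$. Assign distinct codes $\langle q,a\rangle\in C$ to the pairs $(q,a)$, so that the first coordinate of $\langle q,a\rangle$ is the emitted mark.

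A \emph{pass} from state $s$ over $T=a_1\cdots a_p$ reads $T$ in the direction of $s$. If $a_j$ is read in state $q_j$, the \emph{trace} of the pass is $\langle q_1,a_1\rangle\cdots\langle q_p,a_p\rangle$. The \emph{state graph} has vertex set $Q$. Its edge $\langle q,a\rangle$ goes from $q$ to $\delta(q,a)$ if $q$ is rightward, and in the opposite direction if $q$ is leftward. Put $h(\langle q,a\rangle)=a$. Then the trace is the unique path $w$ with $h(w)=T$ which starts at $s$, if $s$ is rightward, or ends at $s$, if $s$ is leftward.

Fix an input $m$. Let $s_t$ be the state with the flag down, which is rightward iff $t$ is even, and whose label is $\ell_{\mathrm{inc}}$ for $t<m$ and the label of the machine after $t-m$ steps for $t\ge m$. It is defined as long as the machine has not halted. Put
\[
T_0=\#,\qquad T_{t+1}=\bl(\text{trace of the pass from $s_t$ over $T_t$}).
\]
The lengths of these words increase strictly, and each has a letter with mark $0$. By induction, the marks of $T_{m+t}$ record the counter values after $t$ steps.

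\begin{lem}\label{lem:tapes}
If each $\varphi(v_i)$ is one of the words $T_t$, then $\varphi(v_1)=\dots=\varphi(v_k)=\varphi(u)$, and $\supp\varphi$ is admissible.
\end{lem}

\begin{proof}
Let $\varphi(v_i)=T_{t_i}$. We use induction on $t=\max t_i$. If $t=0$, apply Lemma \ref{lem:path} with $Y_0=\varnothing$ to a single edge $\#$ between two vertices.

Let $t>0$. Write $T_{t_i}=\bl(w_i)$, where $w_i$ is a trace if $t_i>0$ and $w_i=\#$ otherwise. Take $\psi$ from Lemma \ref{lem:decode}, with $E=\{\#\}$, and put $h(\#)=\#$. Then $h\psi(v_i)=T_{\max(t_i-1,0)}$. By induction, all these words and $h\psi(u)$ equal $T_{t-1}$, and $\supp\psi=\supp h\psi$ is admissible.

If $t\ge2$, it follows that all $t_i=t$. If $t=1$, then $\psi(u)$ and all $w_i$ are single letters, which coincide by \eqref{eq:letters}; so again all $t_i=t$. Hence every $w_i$ is the trace $w$ of the pass from $s_{t-1}$ over $T_{t-1}$. By Lemma \ref{lem:path} with $Y_0=\supp\psi$, the word $\psi(u)$ is a path in the state graph with the same ends as $w$. It also has the same image under $h$, so $\psi(u)=w$. Lemma \ref{lem:decode} now gives the claim.
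\end{proof}

\paragraph{Rewriting.} Take two disjoint copies $\Lambda_L,\Lambda_R$ of $\Lambda$, and write $y_L,y_R$ for the copies of a word $y$. The \emph{stack letters} are the letters of these copies and two end markers $\lend,\rend$. The \emph{heads} are the states, new letters $[q,a]$ for $(q,a)\in Q\times\Lambda$, and a letter $\stp$.

At the end of a pass in state $q$, the label and flag of $q$ determine the next label of the machine. Let $q^+$ be $\stp$ if that label is halting. Otherwise let $q^+$ be the state with that label, the flag down and the direction opposite to that of $q$. The rewriting system $S$ has the instructions
\[
\begin{array}{llll}
q\text{ rightward:}& q\,a_R\to[q,a],& [q,a]\to\bl(\langle q,a\rangle)_L\,\delta(q,a),& q\,\rend\to q^+\rend,\\[1mm]
q\text{ leftward:}& a_L\,q\to[q,a],& [q,a]\to\delta(q,a)\,\bl(\langle q,a\rangle)_R,& \lend\,q\to\lend\,q^+,
\end{array}
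\]
together with $c\,\stp\to\stp$ and $\stp\,c\to\stp$ for all stack letters $c$. It does not depend on $m$.

Let $g_m$ be $\lend\,s_m(T_m)_R\,\rend$ for even $m$, and $\lend\,(T_m)_L\,s_m\,\rend$ for odd $m$. Let $M$ be the set of words to which $g_m$ rewrites. Until $\stp$ appears, rewriting is deterministic and performs the passes over $T_m,T_{m+1},\ldots$ in turn. Hence the one-letter word $\stp$ is in $M$ iff the machine halts on $m$.

\begin{prop}\label{prop:run}
If the machine does not halt on $m$, then $M$ is $R$-closed.
\end{prop}

\begin{proof}
Let all $\varphi(v_i)\in M$. By Corollary \ref{cor:unique}, they have the same head $e$, which is $q$ or $[q,a]$ for some state $q$. We treat the case in which $q$ is rightward; the other is its mirror image.

Extend $h$ by $h([p,b])=h(b_R)=b$, and let it erase states and end markers. The words of $M$ with head $e$ are exactly the words
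\begin{equation}\label{eq:config}
\lend\,\bl(w)_L\,e\,y_R\,\rend
\end{equation}
such that, for some even $t\ge m$, the word $w$ is a path from $s_t$ to $q$ in the state graph and $h(w\,e\,y_R)=T_t$.

Apply Lemma \ref{lem:decode} to the left copy of $\Sigma$, with all other letters in $E$. We get $\psi$ with $\psi(v_i)=\lend\,w_i\,e\,(y_i)_R\,\rend$, and each $h\psi(v_i)$ is a tape. By Lemma \ref{lem:tapes}, all premises belong to the same $t$, we have $h\psi(u)=T_t$, and $Y_0=\supp h\psi$ is admissible.

Add three vertices $c_0,c_1,c_2$ to the state graph, with edges
\[
\lend\colon c_0\to s_t,\qquad e\colon q\to c_1,\qquad\rend\colon c_1\to c_2,
\]
and make the letters of $\Lambda_R$ loops at $c_1$. All $\psi(v_i)$ are paths from $c_0$ to $c_2$. For $x\notin Y_0$, the word $\psi(x)$ uses only the three displayed edges, which form an acyclic subgraph. By Lemma \ref{lem:path}, $\supp\psi$ is admissible and $\psi(u)=\lend\,w\,e\,y_R\,\rend$, where $w$ is a path from $s_t$ to $q$. By Lemma \ref{lem:decode}, $\varphi(u)$ is the word \eqref{eq:config}. Since $h\psi(u)=T_t$, it belongs to $M$.
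\end{proof}

\begin{thm}\label{thm:word}
Let $R$ be a finite set of inert rules. Every variety of residuated lattices containing $\RLc(R)$ has a finitely presented member with undecidable word problem. In particular, its quasi-equational theory is undecidable.
\end{thm}

\begin{proof}
Take the letters of $S$ as generators, with a relation $w'\le w$ for each instruction $w\to w'$. If the machine halts on $m$, these relations imply $\stp\le g_m$. Otherwise $\{M\}^+\in\RLc(R)$ by Proposition \ref{prop:run} and Lemma \ref{lem:frames}. Interpret each letter $c$ as $\gamma(c)$. By \eqref{eq:order}, the relations hold because $M$ is closed under rewriting, and $\stp\le g_m$ fails because $g_m\in M$ and $\stp\notin M$.
\end{proof}

\subsection{From deducibility to provability}\label{ssec:prov}

As in \cite{CH}, we store the instructions in an idempotent formula and check side conditions by means of joins, a device which goes back to \cite{LMSS}. Without exchange the formula cannot move. We therefore split the head into two tokens, one on each side of the formula, which act in turn.

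\paragraph{Tokens.} For each head $e$, take \emph{left tokens} $\lambda_e,\lambda_e^*$ and \emph{right tokens} $\rho_e,\rho_e^*$. For all heads $f$, the pairs $\lambda_e\rho_e$, $\lambda_e^*\rho_f$ and $\lambda_f\rho_e^*$ \emph{represent} $e$. Each instruction of $S$ has the form $xe\to x'e'$ or $ey\to e'y'$, where $x,x',y,y'$ consist of stack letters. For these instructions, and for all heads $e,f$, we introduce the following \emph{guarded instructions}, with guards in parentheses:
\[
\begin{array}{lll}
x\lambda_e\to x'\lambda^*_{e'}\ \ (\rho_e),\qquad&\rho_f\to\rho_e\ \ (\lambda_e^*),\qquad&\lambda_e^*\to\lambda_e\ \ (\rho_e),\\[1mm]
\rho_ey\to\rho^*_{e'}y'\ \ (\lambda_e),&\lambda_f\to\lambda_e\ \ (\rho_e^*),&\rho_e^*\to\rho_e\ \ (\lambda_e).
\end{array}
\]
A guarded instruction may be applied to a word with one pair of tokens if its guard is the token which it does not rewrite. The three instructions of a row simulate one step of $S$, leading from $\lambda_e\rho_e$ to $\lambda_{e'}\rho_{e'}$.

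Let $g$ be $g_m$ with $s_m$ replaced by $\lambda_{s_m}\rho_{s_m}$. Let $M'$ consist of all words obtained from a word of $M$ by replacing its head by a pair representing it. Inspection of the three kinds of pairs shows that $M'$ is closed under guarded instructions.

Finally, take a \emph{test letter} $t_\kappa$ for each token $\kappa$. Let $K$ be the set of words over stack letters, tokens and test letters which contain either
\begin{itemize}
\item both $t_\kappa$ and $\kappa$, for some token $\kappa$; or
\item a test letter, a left token and a right token.
\end{itemize}
Put $L=M'\cup K$.

\begin{lem}\label{lem:tokens}
Suppose that the machine does not halt on $m$.
\begin{enumerate}
\item $L$ is $R$-closed.
\item If $w\to w'$ is an instruction with guard $\kappa$, and $pws,\ pt_\kappa s\in L$, then $pw's\in L$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let all $\varphi(v_i)\in L$. If one of them is in $K$, then so is $\varphi(u)$, by \eqref{eq:letters}. Otherwise all are in $M'$. By Corollary \ref{cor:unique} they have the same pair $\lambda\rho$, representing some $e$. Apply Lemma \ref{lem:path} with $Y_0=\varnothing$ to the restriction of $\varphi$ to tokens, and the edges $\lambda\colon0\to1$ and $\rho\colon1\to2$. This gives $\varphi(u)=x\lambda x'\rho y$, where $x,x',y$ consist of stack letters.

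Replacing one of the two tokens by $e$ and erasing the other sends all premises into $M$. By Proposition \ref{prop:run}, both $xex'y$ and $xx'ey$ are in $M$. In words of $M$ the two sides of the head use disjoint alphabets. Hence $x'=\eps$ and $\varphi(u)\in M'$.

2. By symmetry, assume that $\kappa$ is a right token, so that $w$ and $w'$ each contain a left token. Words of $M'$ have no test letters, so $pt_\kappa s\in K$.

Suppose that $pws\in M'$. Then $ps$ has no left token and no test letter, so $\kappa$ must occur in $ps$. The guard is satisfied, and $pw's\in M'$.

Suppose that $pws\in K$. Then $ps$ contains a test letter. If $ps$ contains a right token, then $pw's\in K$. If not, $pt_\kappa s\in K$ can only hold because $ps$ contains some left token together with its test letter. Again $pw's\in K$.
\end{proof}

\begin{thm}\label{thm:prov}
Let $R$ be a finite set of inert rules. If a variety $\V$ of residuated lattices contains $\RLc(R)$ and satisfies $x^a\le x^b$ for some $1\le a<b$, then its equational theory is undecidable.
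\end{thm}

\begin{proof}
In $\V$, if $y\le1$ then $y^a\le y^b\le y^{a+1}\le y^a$, so $y^a$ is an idempotent below $y$. Regard letters as variables, and put
\[
\zeta=\Big(1\wedge g\wedge\bigwedge_c(c\backslash1)\wedge\bigwedge_c(1/c)\Big)^a,\qquad
\theta=\Big(1\wedge\bigwedge\Theta\Big)^a.
\]
Here $c$ ranges over the stack letters, and $\Theta$ consists of the terms
\begin{itemize}
\item $w'\backslash(w\vee t_\rho)$, for each instruction $w\to w'$ guarded by a right token $\rho$;
\item $(w\vee t_\lambda)/w'$, for each instruction $w\to w'$ guarded by a left token $\lambda$;
\item $(t_\rho\backslash\zeta)/\rho$ and $(\lambda\backslash\zeta)/t_\lambda$, for all right tokens $\rho$ and left tokens $\lambda$.
\end{itemize}
We claim that the following inequality, which is computable from $m$, holds in $\V$ iff the machine halts on $m$:
\begin{equation}\label{eq:goal}
\lambda_{\stp}\,\theta\,\rho_{\stp}\le g.
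\end{equation}

Since $\zeta=\zeta\zeta$, we have $c\zeta\le\zeta$ and $\zeta c\le\zeta$. Hence $p\zeta y\le\zeta\le g$ for all words $p,y$ of stack letters. We show by induction that $x\lambda\theta\rho y\le g$ holds in $\V$ whenever $x\lambda\rho y$ is reachable from $g$ by guarded instructions. For $g$ itself this follows from $\theta\le1$. For a step from $pw\rho y$ to $pw'\rho y$ with guard $\rho$,
\[
pw'\theta\rho y=pw'\theta\theta\rho y\le pw\theta\rho y\vee pt_\rho\theta\rho y\le g\vee p\zeta y\le g.
\]
Steps guarded by a left token are symmetric. If the machine halts, then $\lambda_{\stp}\rho_{\stp}$ is reachable, and \eqref{eq:goal} holds.

If it does not halt, then $\{L\}^+\in\RLc(R)\subseteq\V$ by Lemma \ref{lem:tokens}.1. Interpret each letter $c$ as $\gamma(c)$. By Lemma \ref{lem:tokens}.2 and \eqref{eq:order}, the terms of the first two kinds in $\Theta$ are above $1$. The words $t_\rho\rho$ and $\lambda t_\lambda$ belong to $L$ in every context, so they evaluate to the least element, and the terms of the third kind are above $1$ as well. Hence $\theta$ evaluates to $1$. As $g\in L$ and $\lambda_{\stp}\rho_{\stp}\notin L$, inequality \eqref{eq:goal} fails.
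\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:fep} gives $1\Rightarrow2$, and Lemma \ref{lem:wqofep} gives $2\Rightarrow3$. The implications $3\Rightarrow4\Rightarrow6$ and $3\Rightarrow5\Rightarrow6$ hold for every finite $R$. Theorem \ref{thm:prov}, with $a=1$ and $b=2$, gives $6\Rightarrow1$. Condition 1 is decidable by Proposition \ref{prop:test}.
\end{proof}

\section{Examples and consequences}\label{sec:ex}

In this section we apply the criterion to concrete rules, and derive two further classifications.

\subsection{Decidable and undecidable extensions}

Exchange, weakening and mingle are active. So is every nontrivial inequality
\begin{equation}\label{eq:weak}
x^{a_0}y_1x^{a_1}\cdots y_rx^{a_r}\le xy_1x\cdots y_rx,
\end{equation}
as one sees by sending its right-hand side letter by letter onto a prefix of a Zimin word. The weak exchange laws of \cite{CG} are identities between such words. Over $\FLc$, this one half of such an identity already gives the FEP. The other half need not: by Example \ref{ex:run}, adding $xxy\le xyx$ gives a decidable logic, whereas adding $xyx\le xxy$ gives an undecidable one.

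The deletion law $xyxzxy\le xyxzxyx$ gives a decidable logic which proves no nontrivial inequality of the form \eqref{eq:weak}. Indeed, the word $xy_1x\cdots y_rx$ has no repeated factor of length two and no square. The language consisting of this word is therefore closed under the law and under contraction, and its algebra refutes \eqref{eq:weak}.

On the other side, inert rules need not have squares in their premises. The rule $xyz\le xyzxzy$ is inert, since no letter occurs exactly once in an instance of its premise. The rule $xyz\le yxz\vee xzy$ is inert too. In a solution $\sigma$, the words $\sigma(y)$ and $\sigma(xz)$ commute and their product is square-free, so one of them is empty. Adding these rules to $\FLc$, together with any finite number of other inert rules, leaves provability undecidable.

\subsection{Rules with empty succedents}\label{ssec:zero}

In \cite{CGT}, the language contains the constant $0$ and succedents may be empty. The analytic rules then correspond to quasi-equations of two kinds,
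\[
w_1\le0,\dots,w_l\le0\ \Longrightarrow\ u\le v_1\vee\dots\vee v_k
\qquad\text{and}\qquad
w_1\le0,\dots,w_l\le0\ \Longrightarrow\ u\le0,
\]
where $k,l\ge0$ and every variable occurs exactly once in $u$. Lemma \ref{lem:frames}.1 holds for these rules as well \cite{CGT}. A rule of the first kind with $k=l=0$ makes the variety trivial, and we count it as active.

Let $R$ be a finite set of such rules. For $r\in R$, obtain $r^-$ by setting the variables of $w_1,\dots,w_l$ to $1$ and dropping these side premises. Define a set $R^\circ$ of consequences of $R$ by the first of the following cases which applies.
\begin{enumerate}
\item[(a)] Every rule of the second kind has $l>0$. Let $R^\circ$ consist of the rules of the first kind with $l=0$.
\item[(b)] For every rule $r$ of the second kind, $r^-$ is $1\le0$. As (a) fails, $R$ implies $1\le0$. Let $R^\circ$ consist of the rules $r^-$ with $r$ of the first kind.
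\item[(c)] Otherwise $R$ implies $x\le0$. Let $R^\circ$ consist of the rules of the first kind with their side premises dropped.
\end{enumerate}

\begin{cor}
If $R^\circ$ contains an active rule, then the variety of $\FLc+R$ has the FEP. Otherwise provability in $\FLc+R$ is undecidable.
\end{cor}

\begin{proof}
In the first case, finitely generated submonoids are wqo by Theorem \ref{thm:fep}, and the proof of Lemma \ref{lem:wqofep} applies once $0$ is included in $B$.

In the second case, build $L$ from $R^\circ$ as in Section \ref{ssec:prov}. It suffices to interpret $0$ in $\{L\}^+$ so that $R$ holds under all assignments $x\mapsto\gamma(\sigma(x))$. The least stable set is $K$, since $\lend\lend w\notin L$ for $w\notin K$. The unit $\gamma(\eps)$ consists of $\eps$ and the words with a test letter: inserting such a word into a word of $L$ gives a word of $L$, whereas $wg\notin L$ for every other $w$.

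In case (a), let $0=K$. If a side premise holds, then $\sigma(u)\in K$ and the conclusion holds. The rules without side premises are in $R^\circ$.

In case (b), let $0=\gamma(\eps)$, and assume the side premises of $r$. If all $\sigma(w_j)$ are empty, the conclusion is an instance of $r^-$, which holds. Otherwise $\sigma(u)$ contains a test letter, so $\gamma(\sigma(u))\le0$. If $r$ is of the first kind, then $k\ge1$, and $p\sigma(v_1)s\in L$ implies $p\sigma(u)s\in K$.

In case (c), let $0$ be the greatest element.
\end{proof}

\subsection{Monoid identities without contraction}

A monoid identity with different variables on its two sides implies $x^j=1$ for some $j\ge1$, and so holds only in trivial residuated lattices, as in the proof of Lemma \ref{lem:normal}. For the remaining identities we have the following.

\begin{cor}
Let $I$ be a finite set of monoid identities, each with the same variables on both sides. The variety of residuated lattices defined by $I$ has the FEP iff the variety of monoids defined by $I$ is locally finite.
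\end{cor}

\begin{proof}
Local finiteness gives the FEP by Lemma \ref{lem:wqofep}. Conversely, assume the FEP. We verify the hypotheses of Theorem \ref{thm:sapir}.

The quasi-equational theory is decidable. By Theorem \ref{thm:word}, one half of some identity in $I$ is active. By Example \ref{ex:run}, $I$ implies a nontrivial monoid identity $w=Z_n$.

In a finite residuated lattice, $1\le x$ and $xy=1$ imply $x=1$. This fails in the ordered group of integers, so that group violates $I$. Hence some variable occurs a different number of times on the two sides of some identity, and $I$ implies $x^a=x^{a+p}$ for some $a,p\ge1$.

Let $G$ be a finitely generated group satisfying $I$. Order it as an antichain, and add bounds $\bot,\top$, where $\bot$ is absorbing and $\top$ absorbs all elements except $\bot$. This is a residuated lattice satisfying $I$. By the FEP, every ball of $G$ embeds, as a partial algebra, into a finite member of the variety. The images of the generators are invertible, and they generate a finite group of exponent dividing $p$ which contains the image of the ball. By the solution of the restricted Burnside problem \cite{Zel}, the order of a finite group is bounded in terms of its exponent and number of generators. So $G$ is finite.

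Thus the semigroup variety defined by $I$, $w=Z_n$ and $x^a=x^{a+p}$ is locally finite, and it contains every monoid satisfying $I$.
\end{proof}

\section{Conclusions and further directions}\label{sec:concl}

\paragraph{Contributions.} For finite analytic structural extensions of $\FLc$, the FMP, the FEP, and the decidability of provability and of deducibility coincide. They can be read off effectively from the rules, one rule at a time.

\paragraph{Weaker forms of contraction.} Over $\FL$, an active rule is necessary for decidable deducibility, by Theorem \ref{thm:word}. It is not sufficient, since deducibility with exchange alone is undecidable \cite{LMSS}. Under a knotted axiom $x^a\le x^b$ with $1\le a<b$, an active rule is necessary for decidable provability. We do not have a matching sufficient condition in that setting, because Lemmas \ref{lem:normal} and \ref{lem:absorb} use contraction itself.

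\paragraph{Complexity.} The decision procedures obtained from the FEP come with no useful bounds. It would be interesting to know the lengths of controlled bad sequences for the orders of Proposition \ref{prop:wqo}, and whether the methods of \cite{GGRS} then determine the complexity of each decidable extension.

\paragraph{Other signatures.} Our arguments use that structures are words. For the LE-logics of \cite{LE} they are trees, and it is open whether some family of trees plays the role of the Zimin words there.

\end{document}
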